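\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\mathbin{::}}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FK}{\operatorname{det}^{FK}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The Solutions of the Trefoil Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

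\begin{document}
\maketitle

\begin{abstract}
A Geometry of Interaction (GoI) rests on two operations: an execution, which models cut elimination, and a measurement, from which negation is defined. Seiller isolated the identity that ties them together, the \emph{trefoil property}, and asked for a characterisation of the situations in which a GoI can be built. We treat this identity as a functional equation and solve it for graphs and for operators. On graphs with commuting weights, every normalised continuous solution is, wherever it is finite, one of Seiller's counts of circuits. For non-commuting weights this fails, and we construct a solution that counts aperiodic paths. On the contractions of a unital C$^*$-algebra, the real-valued solutions, taken up to a change of wagers, correspond exactly to the additive traces. No continuity is assumed. A non-trivial solution therefore exists if and only if the algebra has a tracial state. Finally, on the closed self-adjoint unit ball of a type $\mathrm{II}_1$ factor, which is the setting of Girard's hyperfinite GoI, we list all the positive solutions. Girard's determinant is, up to a scalar, the only radially continuous one.
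\end{abstract}

\section{Introduction}

\paragraph{\textbf{The Geometry of Interaction program}} Girard's program \cite{towards} seeks to recover logic from the dynamics of cut elimination. One starts with untyped objects and an execution $F\ex G$. One then chooses a way to measure the interaction of two objects, declares them orthogonal according to the result, and takes as formulas the sets that equal their bi-orthogonal. Execution has hardly changed from one construction to the next: it computes paths, or solves a feedback equation. Orthogonality has changed a great deal. It was defined first by counting the cycles of a permutation \cite{mult}, then by nilpotency \cite{goi1}, and then by the Fuglede--Kadison determinant \cite{goi5}.

\paragraph{\textbf{Interaction Graphs}} Seiller \cite{additives} showed that these choices are all related to one identity,
\begin{equation}\tag{T}\label{T}
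\mu(F,G)+\mu(F\ex G,H)=\mu(F,H)+\mu(F\ex H,G).
\end{equation}
From it he derived a denotational model of multiplicative additive linear logic. He also gave a family of solutions on weighted graphs: for each map $m$ from weights to $[0,\infty]$, the sum $\meas{F,G}_m$ of the values of $m$ on the primitive alternating circuits.

His paper ends by asking for a better understanding of \eqref{T}, and for a characterisation of the situations that support a GoI \cite[\S 9.2]{additives}. It also leaves open the proof of \eqref{T} for Girard's hyperfinite construction \cite[\S 8.3]{additives}. Behind the first question lies a basic one. Is the measurement a free choice, or is it dictated by execution?

\paragraph{\textbf{Solving the equation}} We show that very little choice is left. Some solutions of \eqref{T} only reparametrise the wagers, that is, the numbers attached to objects to record past measurements. Once these are factored out, we obtain the following.
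\begin{itemize}
\item \emph{Graphs} (Theorem~\ref{graphs}). If the weights commute, a continuous solution equals some $\meas{\cdot,\cdot}_m$ wherever it is finite. This is the converse of Seiller's theorem. It is false for non-commuting weights (Theorem~\ref{exotic}).
\item \emph{C$^*$-algebras} (Theorems~\ref{cstar} and~\ref{herm}). On the pairs for which $1-FG$ is invertible, the real-valued solutions are exactly the maps $-\theta(\Tr\log(1-FG))$, where $\theta$ is an additive trace. So a non-trivial one exists if and only if the algebra has a tracial state.
\item \emph{Factors of type} $\mathrm{II}_1$ (Theorem~\ref{factor}). On all pairs of self-adjoint contractions, the positive solutions form two explicit families. One consists of generalised Fuglede--Kadison determinants, and the other of dimensions of eigenspaces. Radial continuity singles out Girard's choice.
\end{itemize}
The proof of the last result also establishes \eqref{T} for hyperfinite projects (Corollary~\ref{projects}).

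\paragraph{\textbf{Earlier work}} Further solutions of \eqref{T} were constructed for graphings \cite{graphings}, and the identity has been read as a cocycle condition and related to cobordisms \cite{cob}. We know of no earlier converse statement. Girard \cite{goi5} proves the special case of \eqref{T} known as the adjunction for his determinant.

Several of our tools are classical. For graphs we use Lazard's elimination \cite{codes} and a marker argument in the spirit of Krieger \cite{krieger}. The invariance of determinants under moves on graphs goes back to Parry and Sullivan \cite{ps}. For operators we use the path construction of de la Harpe and Skandalis \cite{hs}, the deformation method of Kashiwara and Vergne \cite{kv,rouviere}, and the determinants of Dykema, Sukochev and Zanin \cite{dsz}. The solution of feedback equations by pseudo-inverses is due to Bartha \cite{bartha}, and was generalised by Fairbanks and Selinger \cite{fs}.

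\paragraph{\textbf{About terminology}} The words \emph{carrier}, \emph{wager}, \emph{project} and \emph{$1$-circuit} are those of \cite{additives}. A $1$-circuit is a closed path, taken up to rotation, that is not a proper power. Our determinants are written additively, so the model to keep in mind is $M\mapsto-\log\det(1-M)$.

\section{Measurements and Determinants}\label{sec:general}

\subsection{Basic Definitions}

A \emph{carrier} is a finite subset of a fixed infinite set of locations. We work with matrices whose rows and columns are indexed by carriers, in one of three settings.
\begin{itemize}
\item[(G)] \emph{Graphs} with finitely many vertices, countably many edges, and weights in a monoid $\Omega$. The entry $M_{uv}$ is the multiset of the weights of the edges from $u$ to $v$. Sums are disjoint unions of edges, products are sets of paths of length two, and $(1-M)^{-1}$ stands for $\sum_{k\ge0}M^k$. The main case in \cite{additives} is $\Omega=(0,1]$.
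\item[(R)] All matrices over a unital \emph{ring} $R$.
\item[(C)] The \emph{contractions} (matrices of norm at most $1$) over a unital C$^*$-algebra $\A$.
\end{itemize}
In (R) and (C), a square matrix $M$ is \emph{regular} if $1-M$ is invertible. In (G), every square matrix is regular. If $M$ has carrier $U\sqcup W$ and its corner $M_{UU}$ is regular, we put
\[
M/U=M_{WW}+M_{WU}(1-M_{UU})^{-1}M_{UW}.
\]
One has $(M/U)/U'=M/(U\sqcup U')$ whenever the left side is defined. In (R) and (C) we shall use Schur's factorisation
\begin{equation}\label{schur}
1-M=\mat{1}{0}{-M_{WU}(1-M_{UU})^{-1}}{1}\mat{1-M_{UU}}{0}{0}{1-M/U}\mat{1}{-(1-M_{UU})^{-1}M_{UW}}{0}{1}.
\end{equation}

\begin{lemma}\label{corner}
In \textup{(C)}, the matrix $M/U$ is a contraction whenever it is defined. Moreover, $M$ is regular if and only if $M_{UU}$ and $M/U$ are regular.
\end{lemma}

\begin{proof}
Represent $\A$ faithfully on a Hilbert space. With $\eta=(1-M_{UU})^{-1}M_{UW}\xi$ we have $M(\eta\oplus\xi)=\eta\oplus(M/U)\xi$, which gives the first claim. Any contraction satisfies
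\begin{equation}\label{accretive}
\|(1-M)\xi\|^2\le 2\operatorname{Re}\langle(1-M)\xi,\xi\rangle .
\end{equation}
If $M_{UU}$ is not regular, then $1$ is a boundary point of its spectrum, hence an approximate eigenvalue. By \eqref{accretive}, it is also an approximate eigenvalue of $M$. The rest follows from \eqref{schur}.
\end{proof}

\begin{definition}[Plugging and execution]
Let $F_1,\dots,F_k$ be square matrices such that no location lies in three of their carriers. On the disjoint union of the carriers, let $\sigma$ exchange the two copies of each shared location and fix the other locations. The \emph{plugging} of the family is $P=(F_1\oplus\dots\oplus F_k)\sigma$. We write $S$ for the set of copies of shared locations.

For a pair $F,G$ whose carriers meet in $Z$, we have $P_{SS}=\smat{0}{F_{ZZ}}{G_{ZZ}}{0}$. The pair is \emph{regular} if $P_{SS}$ is regular, or equivalently if $F_{ZZ}G_{ZZ}$ is. Its \emph{execution} is then $F\ex G=P/S$.
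\end{definition}

In (G), this is the graph of alternating paths. In (C), it is Girard's execution formula. When the carrier of $G$ is $U$ and that of $F$ is $U\sqcup W$, it reads
\begin{equation}\label{apply}
F\ex G=F_{WW}+F_{WU}G(1-F_{UU}G)^{-1}F_{UW}.
\end{equation}
In particular $F\ex 0_U=F_{WW}$ and $F\ex 1_U=F/U$.

Let $P$ be the plugging of a triple $F,G,H$, and let $S'\subseteq S$ consist of the copies of the locations shared by $F$ and $G$. Then $P/S'$ is the plugging of $F\ex G$ and $H$. Hence $(F\ex G)\ex H=P/S$, and execution is associative.

\begin{definition}[Measurements]
A \emph{measurement} is a symmetric function $\mu$ on regular pairs that satisfies \eqref{T} whenever the three carriers have empty intersection and the four terms are defined. It takes values in $\R\cup\{\infty\}$ in (G), and in $\R$ in (R) and (C). It is \emph{normalised} if $\mu(F,0_V)=0$ for all $F$ and $V$.
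\end{definition}

\subsection{Wagers}

A \emph{project} is a pair $(a,F)$, where the number $a$ is called the wager. The cut of two projects is
\[
(a,F)\ex(b,G)=(a+b+\mu(F,G),\,F\ex G).
\]
Equation \eqref{T} says exactly that this operation is associative.

For a real function $c$ on square matrices, put $\delta c(F,G)=c(F)+c(G)-c(F\ex G)$. This is a measurement, and we call such measurements \emph{trivial}. The bijection $(a,F)\mapsto(a-c(F),F)$ turns the cut defined by $\mu$ into the cut defined by $\mu+\delta c$. So nothing is lost by working modulo trivial measurements.

\begin{proposition}\label{normal}
Let $\mu$ be a measurement such that $\mu(F,0_V)$ is always finite. There is a unique $c$ for which $\mu+\delta c$ is normalised.
\end{proposition}

\begin{proof}
By \eqref{T}, $\mu(F,0_\emptyset)=\mu(0_\emptyset,0_\emptyset)$. Hence $e=(-\mu(0_\emptyset,0_\emptyset),0_\emptyset)$ is neutral for the cut. For each location $v$, choose the wager of $z_v=(t_v,0_{\{v\}})$ so that $z_v\ex z_v=e$. Let $z_V$ be the cut of the $z_v$ for $v\in V$. By associativity, $z_V\ex z_W=z_{V\Delta W}$.

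For $F$ with carrier $V$, let $c(F)$ be the wager for which $\hat F=(c(F),F)$ satisfies $\hat F\ex z_V=e$. Then $\hat 0_W=z_W$. Moreover,
\[
(\hat F\ex z_W)\ex z_{V\Delta W}=\hat F\ex z_V=e .
\]
So the wager of $\hat F\ex\hat 0_W$ is $c(F\ex 0_W)$, which means that $\mu+\delta c$ is normalised.

For uniqueness, suppose that $\delta c$ is normalised. Evaluating it on $(0_\emptyset,0_\emptyset)$, on $(0_V,0_V)$ and on $(F,0_V)$ gives in turn $c(0_\emptyset)=0$, $c(0_V)=0$ and $c(F)=0$.
\end{proof}

\subsection{Determinants}

\begin{definition}
A \emph{determinant} is a function $d$ on regular square matrices, with the same range as measurements, that is invariant under renaming of locations, vanishes on zero matrices, and satisfies
\begin{equation}\tag{D}\label{D}
d(M)=d(M_{UU})+d(M/U)
\end{equation}
whenever $M$ and $M_{UU}$ are regular.
\end{definition}

Applying \eqref{D} to the two corners of $\smat{0}{A}{B}{0}$ shows that $d(AB)=d(BA)$, also for rectangular $A$ and $B$.

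\begin{proposition}\label{det}
The formula $\mu(F,G)=d(F_{ZZ}G_{ZZ})$, where $Z$ is the intersection of the carriers, is a bijection between determinants and normalised measurements.
\end{proposition}

\begin{proof}
Let $d$ be a determinant. For a pair with plugging $P$, we have $\mu(F,G)=d(P_{SS})$. For a triple with plugging $P$, apply \eqref{D} to $P_{SS}$ and $S'$. This gives
\[
d(P_{SS})=\mu(F,G)+\mu(F\ex G,H).
\]
The left side is symmetric in $F,G,H$, so \eqref{T} holds.

Conversely, let $\mu$ be a normalised measurement. We use three instances of \eqref{T}.

First take $H=0_X$, where $X$ is the part of the carrier of $F$ outside $Z$. We get $\mu(F,G)=\mu(F_{ZZ},G)$. By symmetry, $\mu(F,G)=\mu(F_{ZZ},G_{ZZ})$.

Next take $F=\smat{0}{A}{B}{0}$ on $V\sqcup V'$, together with $M$ on $V'$ and $N$ on $V$. The corners of $F$ vanish, so $\mu(F,M)=\mu(F,N)=0$. By \eqref{apply},
\begin{equation}\label{slide}
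\mu(AMB,N)=\mu(M,BNA).
\end{equation}
With $A$ and $B$ mutually inverse bijections, this shows that $\mu$ is invariant under renaming to a disjoint carrier. Two such steps give any renaming. So \eqref{slide} holds without the assumption that $V$ and $V'$ are disjoint.

Finally take $N$ on $U$, $N'$ on $W$, and $M$ on $U\sqcup W$. As $\mu(N,N')=0$, we get
\begin{equation}\label{split}
\mu(M,N\oplus N')=\mu(M_{UU},N)+\mu(M\ex N,N').
\end{equation}
Put $d(M)=\mu(M,1)$. Then \eqref{split} gives \eqref{D}, and \eqref{slide} gives $\mu(A,N)=d(NA)$.
\end{proof}

The next identity is used in all three settings.

\begin{lemma}[Elimination]\label{elim}
Let $d$ be a determinant. Let $a,b$ be square matrices with the same carrier, such that $a$ and $a+b$ are regular. In \textup{(C)}, assume also that $\|a\|+\|b\|\le1$. Then
\[
d(a+b)=d(a)+d\big((1-a)^{-1}b\big).
\]
\end{lemma}

\begin{proof}
The matrix $a+b$ is the product of the row $(a,b)$ and the column $(1,1)$. The product in the other order is $\smat{a}{b}{a}{b}$. Its first corner is $a$, and the corresponding quotient is $b+a(1-a)^{-1}b=(1-a)^{-1}b$.

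In (C) we may assume $a,b\neq0$. Put $s=\|a\|$, and use the row $(a/\sqrt s,\,b/\sqrt{1-s})$ and the column $(\sqrt s,\sqrt{1-s})$. These are contractions, and they give the same corner and the same quotient.
\end{proof}

The case of rings can be settled at once.

\begin{proposition}\label{rings}
In \textup{(R)}, the determinants are the maps $M\mapsto\chi[1-M]$, where $\chi:K_1(R)\to\R$ is a homomorphism.
\end{proposition}

\begin{proof}
Put $D(g)=d(1-g)$. Lemma~\ref{elim}, with $a=1-g$ and $b=g(1-h)$, gives $D(gh)=D(g)+D(h)$. Also $D(g\oplus1)=D(g)$. So $D$ factors through the abelianisation $K_1(R)$ of $GL(R)$. The converse follows from \eqref{schur}, whose outer factors are trivial in $K_1(R)$.
\end{proof}

For instance, over the function field of a smooth curve, the order of vanishing of $\det(1-FG)$ at a point is a measurement.

\section{Graphs and Circuits}

\subsection{Commuting Weights}

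In this section we work in (G). A normalised measurement is \emph{continuous} if $\mu(F,G)$ is the supremum of the values $\mu(F',G')$, where $F'$ and $G'$ keep all the vertices and finitely many of the edges of $F$ and $G$. It is then monotone and non-negative. By Proposition~\ref{det}, continuity of $\mu$ is equivalent to the analogous property of its determinant.

Let $\Omega$ be commutative and let $m:\Omega\to[0,\infty]$. We write $m(\pi)$ for the value of $m$ on the weight of $\pi$, and $d_m(M)$ for the sum of $m(\pi)$ over the $1$-circuits $\pi$ of $M$. A $1$-circuit of $M$ either stays in $U$ or is a $1$-circuit of $M/U$. So $d_m$ is a continuous determinant. The corresponding measurement is Seiller's $\meas{\cdot,\cdot}_m$.

\begin{theorem}\label{graphs}
Let $\Omega$ be a commutative monoid and $\mu$ a continuous normalised measurement. Let $m(x)$ be the value of $\mu$ on two loops at the same vertex, of weights $x$ and $1$. Then
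\[
\mu=\meas{\cdot,\cdot}_m+\chi,
\]
where $\chi$ is a measurement with values in $\{0,\infty\}$.
\end{theorem}

The term $\chi$ cannot be omitted. An example is given by the continuous determinant that is $\infty$ on graphs with infinitely many $1$-circuits, and $0$ on the others.

Let $d$ be the determinant of $\mu$. A graph with one vertex is a countable alphabet $X$ with weighted letters, and its $1$-circuits are the primitive words up to rotation. A set of non-empty words over $X$ is itself a weighted alphabet. Writing $Y^*$ for the set of words over $Y$, Lemma~\ref{elim} becomes
\begin{equation}\label{lazard}
d(Y\sqcup Z)=d(Y)+d(Y^*Z).
\end{equation}

Say that a set of words is \emph{derived} from $X$ if it is obtained from $X$ by finitely many steps, each of which either passes to a subset or replaces $Y\sqcup Z$ by $Y^*Z$. Cutting after each letter of $Z$ identifies the $1$-circuits over $Y\sqcup Z$ that meet $Z$ with the $1$-circuits over $Y^*Z$. By induction, a derived set $C$ has two properties:
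\begin{itemize}
\item distinct sequences of words of $C$ have distinct concatenations;
\item distinct $1$-circuits over $C$ are distinct $1$-circuits over $X$.
\end{itemize}
In particular, the words of $C$ are primitive, and no two are rotations of each other.

\begin{lemma}\label{long}
Let $X$ be finite and $n\geq1$. There is a set $X_n$ derived from $X$, all of whose words have length greater than $n$, such that
\[
d(X)=\sum_{|\pi|\le n}m(\pi)+d(X_n),
\]
where $\pi$ ranges over $1$-circuits. The same equation holds for $d_m$.
\end{lemma}

\begin{proof}
Start with $C=X$. As long as $C$ contains a word $w$ of length at most $n$, replace $C$ by $\{w\}^*(C\setminus\{w\})$. This removes exactly one $1$-circuit, namely $w$. By \eqref{lazard}, it splits off the term $m(w)$. There are finitely many $1$-circuits of length at most $n$, so the process stops. When it does, none of them is left.
\end{proof}

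\begin{proof}[Proof of Theorem~\ref{graphs}]
Let $\chi$ be $\infty$ where $\mu$ is infinite, and $0$ elsewhere. It satisfies \eqref{T} because $\mu$ does. We must show that $d(M)=d_m(M)$ whenever $d(M)$ is finite. By \eqref{D}, it suffices to treat graphs with one vertex.

By Lemma~\ref{long} and continuity, $d\ge d_m$. On alphabets with finite $d$, put $r=d-d_m\geq 0$. This function has the following properties.
\begin{enumerate}
\item It satisfies \eqref{lazard}. So it does not increase when we pass to a derived set, and $r(Y\sqcup Z)\ge r(Y)+r(Z)$.
\item The value $r(X)$ is the supremum of $r$ over the finite subsets of $X$.
\item It vanishes on alphabets with at most one letter, and $r(X_n)=r(X)$ for finite $X$.
\end{enumerate}
Suppose that $r\ne0$, and take a finite $X$ of least size with $r(X)>0$. Fix two distinct letters $a,b\in X$. We shall find a derived set that carries more than half of $r(X)$, and then fit two disjoint copies of it inside another derived set.

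\emph{Choosing the set.} Let $C=(X\setminus\{b\})^*b$. By minimality $r(X\setminus\{b\})=0$, so $r(C)=r(X)$. The set $Y$ of words of $C$ that avoid $a$ is derived from $X\setminus\{a\}$, so $r(Y)=0$. Hence $r(Y^*(C\setminus Y))=r(X)$. Choose a finite $E\subseteq Y^*(C\setminus Y)$ with
\[
r(E)>r(X)/2 .
\]
Every word of $E$ contains $a$ and ends with $b$. Let $N$ be the greatest length of a word of $E$. Let $B$ be the set of words of $C$ of length at most $N$, and put $D=B^*(C\setminus B)$. This set is derived from $X$, so $r(D)\le r(X)$.

\emph{Inserting a marker.} Let $w$ be a concatenation of more than $N^2$ words of $E$. Delete its first $N$ occurrences of $a$, and insert them just before its final $b$. Cut the resulting word $w'$ after each $b$. The last piece has length greater than $N$, and the others have length at most $N$. Thus $w'\in D$.

The deleted letters were among the first $N^2$ letters of $w$. So $w$ is determined by $w'$ and by these $N^2$ letters. The map $w\mapsto w'$ is therefore at most $K$-to-one, where $K=|X|^{N^2}$. It preserves the \emph{content} of a word, that is, the number of occurrences of each letter of $X$.

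\emph{Counting.} Apply Lemma~\ref{long} to the alphabet $E$, with $n=2K\ge N^2$. As a word over $E$, each element of $E_n$ is primitive and longer than $n$. It therefore has more than $n$ rotations, and distinct elements of $E_n$ have no rotation in common. All these rotations are distinct words over $X$. For each content $p$, it follows that
\[
2K\cdot\#\{w\in E_n\text{ of content }p\}\le K\cdot\#\{w\in D\text{ of content }p\}.
\]
Since $\Omega$ is commutative, the weight of a word depends only on its content. So $D$ contains two disjoint copies of the weighted alphabet $E_n$. This gives
\[
r(X)\ge r(D)\ge 2r(E_n)=2r(E)>r(X),
\]
a contradiction.
\end{proof}

\subsection{Beyond Circuits}

The framework of \cite{additives} also allows weights that do not commute. There the situation is different, because the geometric trefoil property holds for objects more general than circuits.

\begin{definition}
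A bi-infinite path is \emph{recurrent} if it uses finitely many edges and each of its finite subpaths occurs in it with bounded gaps. A \emph{quasi-circuit} is a class of recurrent paths, two paths being identified when they have the same finite subpaths.
\end{definition}

These are the minimal sets of symbolic dynamics. The periodic ones are the $1$-circuits.

\begin{proposition}\label{quasi}
The quasi-circuits of $M$ are in bijection with those of $M_{UU}$ together with those of $M/U$.
\end{proposition}

\begin{proof}
A recurrent path that does not stay in $U$ visits the complement $W$ with bounded gaps. Cutting it at these visits gives a path of $M/U$ that uses finitely many edges. The finite subpaths of the new path are those of the old one that begin and end in $W$. Every finite subpath of the old path lies inside one of these. So cutting, and its inverse, preserve both recurrence and the identification of paths.
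\end{proof}

\begin{theorem}\label{exotic}
Let $\Omega$ be the free monoid on two letters. There is a continuous normalised measurement that is not the sum of a count of circuits and a $\{0,\infty\}$-valued function.
\end{theorem}

\begin{proof}
Let $d(M)\in\mathbb{N}\cup\{\infty\}$ count the quasi-circuits of $M$ such that the weights of their finite subpaths are factors of the Thue--Morse word and are not all empty. The bijection of Proposition~\ref{quasi} preserves this condition, so $d$ is a determinant. It is continuous because a quasi-circuit uses finitely many edges.

The Thue--Morse word is cube-free, so $d$ vanishes on every single loop. The only candidate for $m$ is thus $0$. The word is also uniformly recurrent. Hence $d$ takes the value $1$ on the graph with one vertex and two loops weighted by the two letters.
\end{proof}

\section{Operators and Traces}

\subsection{Contractions}

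We now work in (C). An \emph{additive trace} on $\A$ is an additive map $\theta:\A\to\R$ such that $\theta(ab)=\theta(ba)$. It need not be continuous. If $M$ is a regular contraction, the spectrum of $1-M$ lies in the open right half-plane. We can therefore use the principal logarithm and put
\[
d_\theta(M)=-\theta(\Tr\log(1-M)),\qquad \mu_\theta(F,G)=d_\theta(F_{ZZ}G_{ZZ}),
\]
where $\Tr$ is the sum of the diagonal entries.

Group the terms of Dynkin's form of the Campbell--Hausdorff series by their outermost bracket. For small $x,y$ in a Banach algebra, this gives
\begin{equation}\label{bch}
\log(e^ye^x)=x+y+[x,Q_1(x,y)]+[y,Q_2(x,y)],
\end{equation}
where $Q_1$ and $Q_2$ are convergent power series without constant term. The following consequence comes from \cite{kv,rouviere}. We include its proof.

\begin{lemma}\label{KV}
For small $x,y\in\A$ there are invertible $u,v$, which tend to $1$ as $x,y\to0$, such that $e^{x+y}=(ue^xu^{-1})(ve^yv^{-1})$.
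\end{lemma}

\begin{proof}
Let $f(z)=(e^z-1)/z$. For $0\le t\le1$, put
\[
J_1(t,x,y)=-f(-t\operatorname{ad}x)^{-1}\frac{Q_1(tx,ty)}t,\qquad
J_2(t,x,y)=-f(t\operatorname{ad}y)^{-1}\frac{Q_2(tx,ty)}t .
\]
These functions are analytic, also at $t=0$, and have norm $O(\|x\|+\|y\|)$. Write $x_t=u_txu_t^{-1}$ and $y_t=v_tyv_t^{-1}$, and consider the system
\[
\dot u_t=J_1(t,x_t,y_t)u_t,\qquad \dot v_t=J_2(t,x_t,y_t)v_t,\qquad u_0=v_0=1 .
\]
For small $x,y$, it has a solution on $[0,1]$ that stays close to $(1,1)$. Let $w_t=e^{tx_t}e^{ty_t}$. By \eqref{bch},
\[
e^{-tx_t}\dot w_te^{-ty_t}
=x_t+y_t+(e^{-t\operatorname{ad}x_t}-1)J_1+(1-e^{t\operatorname{ad}y_t})J_2
=t^{-1}\log(e^{ty_t}e^{tx_t}).
\]
With $L_t=\log w_t$, this says that $\dot w_t=t^{-1}L_te^{L_t}$. The differential of the exponential is invertible near $0$, so $\dot L_t=L_t/t$. Thus $L_t/t$ is constant, and its limit at $0$ is $x+y$. Take $t=1$.
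\end{proof}

\begin{theorem}\label{cstar}
For every unital C$^*$-algebra $\A$, the map $\theta\mapsto\mu_\theta$ is a bijection from the additive traces on $\A$ to the normalised measurements on contractions over $\A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{det}, we may work with determinants.

\emph{Each $d_\theta$ is a determinant.} By \eqref{bch}, the function $\lambda(g)=\theta(\Tr\log g)$ satisfies $\lambda(gh)=\lambda(g)+\lambda(h)$ near $1$ in $GL_n(\A)$. It therefore extends to a homomorphism $\tilde\lambda$ on the universal cover of the identity component. On a path $g_t$ from $1$, the value of $\tilde\lambda$ is $\sum_i\lambda(g_{t_i}^{-1}g_{t_{i+1}})$, for any fine enough subdivision.

On the path $1-tT$, with $T$ a regular contraction, the functional calculus gives the value $-d_\theta(T)$. The regular contractions form a star-shaped set. So the value is the same on $1-T_t$, for any path $T_t$ of regular contractions from $0$ to $T$.

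Now apply \eqref{schur} to $tM$ for $0\le t\le 1$. The two outer paths contribute $0$, since the logarithms of their increments have zero diagonal. By Lemma~\ref{corner}, the middle path contributes $-d_\theta(M_{UU})-d_\theta(M/U)$. This proves \eqref{D}.

\emph{Each determinant $d$ is some $d_\theta$.} For $g\in\A$ near $1$, put $D(g)=d(1-g)$. As in Proposition~\ref{rings}, Lemma~\ref{elim} gives $D(gh)=D(g)+D(h)$ for $g,h$ near $1$. Hence, for $x\in\A$, the number
\[
\theta(x)=-kD(e^{x/k})
\]
does not depend on the integer $k$ once $k$ is large. We have $D(g)=-\theta(\log g)$ near $1$, and $\theta(uxu^{-1})=\theta(x)$ for all $x$ and all $u$ near $1$.

By Lemma~\ref{KV}, $D(e^{x+y})=D(e^x)+D(e^y)$ for small $x,y$. So $\theta$ is additive. For small $a$ and any $b$, the elements $(1+a)b$ and $b(1+a)$ are conjugate by $1+a$, whence $\theta(ab)=\theta(ba)$. Replacing $(a,b)$ by $(a/k,kb)$ removes the restriction on $a$. Thus $\theta$ is an additive trace, and $d=d_\theta$ on the small elements of $\A$.

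Let $c\in\A$ be any regular contraction, and let $0\le s<t\le1$. By Lemma~\ref{elim},
\[
d(tc)-d(sc)=d\big((t-s)(1-sc)^{-1}c\big),
\]
and the same holds for $d_\theta$. The argument on the right is uniformly small when $t-s$ is small. Summing along a fine subdivision of $[0,1]$ gives $d(c)=d_\theta(c)$. By \eqref{D} and Lemma~\ref{corner}, the equality extends to matrices of every size.

Finally, $d_\theta$ determines $\theta$ near $0$, and hence everywhere.
\end{proof}

\begin{corollary}\label{dichotomy}
A unital C$^*$-algebra carries a non-trivial measurement if and only if it has a tracial state.
\end{corollary}

\begin{proof}
The real part of a tracial state is a non-zero additive trace. If there is no tracial state, then every element is a finite sum of commutators, by a theorem of Pop \cite{pop}. All additive traces then vanish. Conclude with Proposition~\ref{normal} and Theorem~\ref{cstar}.
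\end{proof}

The construction of \cite{goi1} encodes pairing by two isometries with orthogonal ranges. An algebra that contains such a pair has no tracial state. It therefore has no non-trivial measurement that is finite on all regular pairs. In this precise sense, the move to finite algebras in \cite{goi5} was forced.

\subsection{Self-Adjoint Contractions}

Girard uses only self-adjoint contractions, which are closed under execution. Equation \eqref{T} then has fewer instances, so it might have more solutions. We show that it does not.

Proposition~\ref{normal} holds in this setting with the same proof. So do the reduction to corners, equation \eqref{split}, and equation \eqref{slide} with $B=A^*$:
\begin{equation}\label{hslide}
\mu(AMA^*,N)=\mu(M,A^*NA)\qquad(A\text{ any contraction}).
\end{equation}
For a normalised measurement $\mu$ on self-adjoint contractions, put
\[
p_+(M)=\mu(M,1),\qquad p_-(M)=\mu(-M,-1).
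\]
By \eqref{split}, both functions satisfy \eqref{D}. By \eqref{hslide}, both are invariant under conjugation by unitaries.

\begin{lemma}\label{pm}
The functions $p_+$ and $p_-$ determine $\mu$. Moreover, $p_+(M)=p_-(M)$ when $1-M$ is invertible.
\end{lemma}

\begin{proof}
Let $N_+$ and $N_-$ be the positive and negative parts of $N$. The column $A=(N_+^{1/2},N_-^{1/2})$ is a contraction, and $N=A^*(1\oplus-1)A$. So $\mu(M,N)=\mu(AMA^*,1\oplus-1)$. By \eqref{split}, this is a value of $p_+$ plus a value of $p_-$.

For the second claim, let $s=(1-M^2)^{1/2}$ and $H=\smat{M}{s}{s}{-M}$. This is a self-adjoint unitary. By \eqref{apply}, executing $H$ against $1$ on the first block gives $-M+s^2(1-M)^{-1}=1$. Executing it against $-1$ on the second block gives $M-s^2(1-M)^{-1}=-1$. Using \eqref{split} in both orders, we get
\[
p_+(M)+\mu(1,-1)=\mu(H,1\oplus-1)=p_-(M)+\mu(-1,1).\qedhere
\]
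\end{proof}

\begin{theorem}\label{herm}
The normalised measurements on self-adjoint contractions over $\A$ are exactly the $\mu_\theta$, where $\theta$ is an additive trace with $\theta(a^*)=\theta(a)$. Such a $\theta$ is determined by the values $\theta(x)=p_+(1-e^{-x})$ for $x\ge0$.
\end{theorem}

\begin{proof}
Let $\mu$ be such a measurement. For any square contraction $T$, write $T^\natural=\smat{0}{T}{T^*}{0}$. By \eqref{apply}, $T^\natural\ex1_U^\natural=(T/U)^\natural$. It follows from \eqref{split} that
\[
d(T)=\tfrac12\mu(T^\natural,1^\natural)
\]
is a determinant on all regular contractions. Exchanging the two blocks gives $d(T^*)=d(T)$. By Theorem~\ref{cstar}, $d=d_\theta$ with $\theta(a^*)=\theta(a)$.

For self-adjoint $M$, the pair $(M^\natural,1^\natural)$ is unitarily conjugate to $(M\oplus-M,\,1\oplus-1)$. Hence $2d(M)=p_+(M)+p_-(M)$. By Lemma~\ref{pm}, $p_+=p_-=d_\theta$. These are also the two functions attached to $\mu_\theta$, so $\mu=\mu_\theta$.

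The converse is part of Theorem~\ref{cstar}. For the last claim, note that $\theta$ vanishes on skew-adjoint elements, and that a self-adjoint element is a difference of positive ones.
\end{proof}

\begin{remark}
In a $\mathrm{II}_1$ factor with trace $\tau$, every element of trace zero is a finite sum of commutators \cite{fh}. So $\theta$ factors through $\tau$. On self-adjoint contractions, every normalised measurement is then an additive function of $-\log\FK(1-FG)$. On arbitrary contractions there is one further independent quantity, the phase $\operatorname{Im}\tau(\Tr\log(1-FG))$.
\end{remark}

\section{GoI in Finite Factors}

Let $\M$ be a factor of type $\mathrm{II}_1$, for instance the hyperfinite one. We extend its trace $\tau$ to matrices by summing over the diagonal. In Girard's hyperfinite GoI, execution and measurement are defined on all pairs of self-adjoint contractions, whether regular or not. We now solve \eqref{T} in this setting.

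We use the $*$-algebra $\U$ of closed densely defined operators affiliated with $\M$; see \cite[Ch.~8]{luck}. An injective square matrix is invertible over $\U$. The solutions of a finite homogeneous linear system over $\U$ form a module $e\,\U^n$, where $e$ is a projection. Its dimension $\tau(e)$ is additive in short exact sequences.

\subsection{The Feedback Equation}

\begin{proposition}\label{feedback}
Let $M$ be a contraction with carrier $U\sqcup W$. There is a unique bounded operator $M/U$ such that
\begin{equation}\label{fb}
M(\eta\oplus\xi)=\eta\oplus\xi'\quad\Longrightarrow\quad\xi'=(M/U)\xi
\end{equation}
for all vectors $\eta,\xi,\xi'$ of the underlying Hilbert spaces. It is a contraction over $\M$, and $(M/U)/U'=M/(U\sqcup U')$. The implication \eqref{fb} also holds for columns over $\U$, and for such columns its premise has a solution for every $\xi$.
\end{proposition}

\begin{proof}
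Let $e$ be the projection onto $\ker(1-M_{UU})$. By \eqref{accretive}, its range is fixed by $M$ and by $M^*$. So $eM_{UU}=M_{UU}e=e$ and $eM_{UW}=0$, and $1-M_{UU}+e$ is injective. Working over $\U$, put
\[
Y=(1-M_{UU}+e)^{-1}M_{UW},\qquad M/U=M_{WW}+M_{WU}Y .
\]
Then $eY=0$, so $(1-M_{UU})Y=M_{UW}$. Thus $M$ sends the column $(Y,1)$ to the column $(Y,M/U)$. It follows that $(M/U)^*(M/U)\le1$, so $M/U$ is a contraction over $\M$.

The premise of \eqref{fb} implies $\|\xi'\|\le\|\xi\|$. It therefore defines a linear contraction $\xi\mapsto\xi'$ on a subspace. This subspace contains the domain of $Y$, which is dense, and there the contraction agrees with $M/U$. This proves \eqref{fb} and uniqueness. For columns over $\U$, argue in the same way with $\xi'^*\xi'\le\xi^*\xi$ and $\eta=Y\xi$.

Finally, two applications of \eqref{fb} show that $(M/U)/U'$ has the property that defines $M/(U\sqcup U')$.
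\end{proof}

The execution $F\ex G=P/S$ is now total and associative. By uniqueness, it is the solution of the feedback equation used in \cite{goi4,goi5,additives}. It preserves self-adjointness, because $(P/S)^*=P^*/S$ and $P^*=\sigma P\sigma$ when $F$ and $G$ are self-adjoint.

A \emph{total measurement} is a symmetric solution of \eqref{T}, defined on all pairs of self-adjoint contractions, with values in $\R\cup\{\infty\}$, and finite on regular pairs. It can be normalised by Proposition~\ref{normal}. We call it \emph{positive} if it is normalised and $\mu(F,G)\geq0$ whenever $F$ and $G$ are both positive or both negative.

\subsection{Two Families of Measurements}

\begin{definition}
A \emph{symmetric functional} is an additive map $\varphi$, from the measurable functions $(0,1)\to[0,\infty)$ to $[0,\infty]$, such that $\varphi(1)<\infty$ and $\varphi(f)$ depends only on the distribution of $f$.
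\end{definition}

Such a map is monotone. For a positive $n\times n$ matrix $x$ over $\U$, put $\varphi(x)=n\varphi(f)$, where $f$ has the spectral distribution of $x$ with respect to $\tau/n$. Cutting $(0,1)$ into equal parts shows that $\varphi(x\oplus y)=\varphi(x)+\varphi(y)$.

Write $\log_\pm$ for the positive and negative parts of the logarithm. If $\varphi(\log_+|g|)<\infty$, put
\[
\ell_\varphi(g)=\begin{cases}\varphi(\log_-|g|)-\varphi(\log_+|g|)&\text{if $g$ is injective,}\\ \infty&\text{otherwise.}\end{cases}
\]
We use the following theorem of Dykema, Sukochev and Zanin \cite{dsz}, applied to the bimodule on which $\varphi$ is finite.
\begin{quote}
The $n\times n$ matrices $g$ over $\U$ with $\varphi(\log_+|g|)<\infty$ form an algebra, and on this algebra $\ell_\varphi(gh)=\ell_\varphi(g)+\ell_\varphi(h)$.
\end{quote}
When $\varphi$ is the integral, $\ell_\varphi=-\log\FK$ for the analytic extension of the Fuglede--Kadison determinant \cite{fk}. In that case the theorem is due to Haagerup and Schultz \cite{haagerup}, and holds in any von Neumann algebra with a faithful normal finite trace. Other examples of $\varphi$ come from singular traces, which vanish on bounded functions.

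\begin{proposition}\label{famA}
The function $d_\varphi(M)=\ell_\varphi(1-M)$ satisfies \eqref{D} for all contractions. Consequently $\mu_\varphi(F,G)=\ell_\varphi(1-F_{ZZ}G_{ZZ})$ is a positive total measurement.
\end{proposition}

\begin{proof}
Suppose first that $d_\varphi(M_{UU})<\infty$. Then $(1-M_{UU})^{-1}$ lies in the algebra above, and so do the three factors of \eqref{schur}. Each outer factor is conjugate to its own inverse by the unitary $1\oplus-1$, so $\ell_\varphi$ vanishes on it. This gives \eqref{D}.

Suppose now that $d_\varphi(M_{UU})=\infty$. We must show that $d_\varphi(M)=\infty$. Let $\xi$ be a unit vector in the spectral subspace of $|1-M_{UU}|$ for $[0,t]$. By \eqref{accretive}, $\|(1-M)\xi\|^2\le2t$. Hence
\[
\tau\big(1_{[0,t]}(|1-M_{UU}|)\big)\le\tau\big(1_{[0,\sqrt{2t}]}(|1-M|)\big)\qquad(t\ge0).
\]
We may assume that $1-M$ is injective. The case $t=0$ then shows that $1-M_{UU}$ is injective. The cases $t>0$ show that $\log_-|1-M_{UU}|\oplus0$ is dominated in distribution by $2\log_-|1-M|+\log2$. So $\varphi(\log_-|1-M|)=\infty$.

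The first part of the proof of Proposition~\ref{det} now gives \eqref{T}. For positivity, note that $d_\varphi(AB)=d_\varphi(A^{1/2}BA^{1/2})\ge0$ when $A,B\ge0$.
\end{proof}

The second family vanishes on regular pairs. For $\varepsilon=\pm1$, let $b_\varepsilon(F,G)$ be the trace of the projection onto
\[
\ker(\varepsilon-F_{ZZ})\cap\ker(\varepsilon-G_{ZZ}).
\]

\begin{proposition}\label{famB}
The functions $b_+$ and $b_-$ are positive total measurements.
\end{proposition}

\begin{proof}
For a family with direct sum $T$ and plugging $T\sigma$, let $K$ be the module of columns $\eta$ over $\U$ that are supported on $S$ and satisfy $T\eta=\sigma\eta=\varepsilon\eta$. By \eqref{accretive}, an $\varepsilon$-eigenvector of a corner of $T$ is an $\varepsilon$-eigenvector of $T$. So $K(F,G)$ has dimension $b_\varepsilon(F,G)$.

Take $T=F\oplus G$. We claim that $(F\ex G)\xi=\varepsilon\xi$ if and only if there is $\eta'$ with
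\[
T(\eta'\oplus\xi)=\varepsilon(\eta'\oplus\xi),\qquad\sigma\eta'=\varepsilon\eta'.
\]
Given $\eta'$, apply \eqref{fb} to $T\sigma$ with $\eta=\varepsilon\eta'$. Conversely, choose $\eta$ with $T\sigma(\eta\oplus\xi)=\eta\oplus\varepsilon\xi$, and put $v=\sigma\eta\oplus\xi$. Then $v^*(1-T^2)v=0$, so $T^2v=v$. The column
\[
\tfrac12(v+\varepsilon Tv)=\tfrac12(\sigma\eta+\varepsilon\eta)\oplus\xi
\]
then has the required properties.

Now consider a triple. By the claim, forgetting the coordinates shared by $F$ and $G$ maps $K(F,G,H)$ onto $K(F\ex G,H)$, with kernel $K(F,G)$. Thus $b_\varepsilon(F,G)+b_\varepsilon(F\ex G,H)$ is the dimension of $K(F,G,H)$, which is symmetric in $F,G,H$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{factor}
The positive total measurements over a factor of type $\mathrm{II}_1$ are exactly:
\begin{enumerate}
\item the $\mu_\varphi$, where $\varphi$ is a symmetric functional;
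\item the $\kappa_+b_++\kappa_-b_-$, where $\kappa_+,\kappa_-\in[0,\infty]$ and $\infty\cdot0=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both families consist of positive total measurements, by Propositions~\ref{famA} and~\ref{famB}. Let $\mu$ be any positive total measurement. Equations \eqref{split} and \eqref{hslide} now hold for all self-adjoint contractions. The proof of Lemma~\ref{pm}, with $(1-M)^{-1}$ taken in $\U$, shows that $p_+$ and $p_-$ determine $\mu$, and that
\begin{equation}\label{inj}
p_+(M)=p_-(M)\quad\text{whenever $1-M$ is injective.}
\end{equation}
By \eqref{hslide}, we also have $p_\pm(AA^*)=p_\pm(A^*A)$. We extract parameters from $\mu$, show that they determine it, and find which values they can take.

\emph{The constants $\kappa_\pm$.} Projections of equal trace are equivalent. So for a projection $e$, the value $p_\pm(e)$ depends only on $\tau(e)$. It is non-negative, and additive by \eqref{D}. Hence $p_\pm(e)=\kappa_\pm\tau(e)$ with $\kappa_\pm\in[0,\infty]$.

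\emph{The functional $\varphi$.} For a positive matrix $x$ over $\U$, put $\Phi(x)=p_+(1-e^{-x})\ge0$. This function is unitarily invariant, additive on direct sums, and finite on bounded matrices.

Let $x$ and $y$ be positive and affiliated with a common abelian algebra. Put $g=e^{-x}$, $h=e^{-y}$, $a=1-g$ and $b=g(1-h)$. The row $A=(a^{1/2},b^{1/2})$ satisfies $AA^*=1-gh$. The matrix $A^*A$ has first corner $a$, and the corresponding quotient is $b+abg^{-1}=1-h$. By \eqref{D},
\[
\Phi(x+y)=\Phi(x)+\Phi(y).
\]

Next let $x_k=\lfloor kx\rfloor/k$. By this additivity,
\[
\Phi(x_k)\le\Phi(x)\le\Phi(x_k)+\Phi(1)/k .
\]
If $x$ and $x'$ have the same size and the same distribution, then $x_k$ and $x_k'$ have eigenprojections of equal traces. They are therefore unitarily conjugate. Letting $k\to\infty$ gives $\Phi(x)=\Phi(x')$.

Fix a trace-preserving embedding of $L^\infty(0,1)$ in $\M$. Along it, $\Phi$ restricts to a symmetric functional $\varphi$. Every $x$ has the distribution of some $f\oplus\dots\oplus f$ of the same size, so $\Phi(x)=\varphi(x)$.

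\emph{The parameters determine $\mu$.} Let $e$ be a spectral projection of $M$. Apply \eqref{hslide} to the isometric column $(e,1-e)$, and then \eqref{D}. This gives $p_\pm(M)=p_\pm(eM)+p_\pm((1-e)M)$. We may thus treat separately the parts of $M$ over $\{1\}$, over $[0,1)$ and over $[-1,0)$.

On the first part, $p_\pm$ is given by $\kappa_\pm$. On the second, it is given by $\varphi$, thanks to \eqref{inj}. The third part is regular, and there $p_\pm$ is determined by $\varphi$ through Theorem~\ref{herm}.

\emph{The possible parameters.} Let $0\le c\le1$ with $1-c$ injective. The matrix
\[
\mat{c}{(c-c^2)^{1/2}}{(c-c^2)^{1/2}}{1-c}
\]
is a projection, with the same trace as $1\oplus0$. Its quotient by the first block is $1$. So $p_\pm(1)=p_\pm(c)+p_\pm(1)$. If $\kappa_+$ or $\kappa_-$ is finite, this and \eqref{inj} force $\varphi=0$.

Two cases remain. If $\kappa_+=\kappa_-=\infty$, then $\mu$ has the parameters of $\mu_\varphi$. If $\varphi=0$, it has the parameters of $\kappa_+b_++\kappa_-b_-$.
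\end{proof}

Call $\mu$ \emph{radially continuous} if $\mu(tF,G)\to\mu(F,G)$ as $t\uparrow1$, for all $F$ and $G$.

\begin{corollary}
The non-zero, radially continuous, positive total measurements are exactly the positive multiples of Girard's $-\log\FK(1-F_{ZZ}G_{ZZ})$.
\end{corollary}

\begin{proof}
For $t<1$ the pair $(tF,G)$ is regular. So a non-zero radially continuous measurement cannot vanish on all regular pairs. It is therefore some $\mu_\varphi$ with $\varphi(1)>0$. Approximation by step functions shows that $\varphi=\varphi(1)\int$ on bounded functions. The bounded functions $-\log(1-t+te^{-f})$ increase to $f$ as $t\uparrow1$. Radial continuity at $(1-e^{-f},1)$ then gives $\varphi(f)=\varphi(1)\int f$ for every $f$.

Conversely, let $T$ be a contraction. There is a finite measure $\nu$ on the closed unit disc, its Brown measure \cite{brown}, such that $\log\FK(1-tT)=\int\log|1-tz|\,d\nu(z)$ for all $t$. As $t\uparrow 1$, the quantity $|1-tz|^2/t$ decreases to $|1-z|^2$. Conclude by monotone convergence.
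\end{proof}

\subsection{Hyperfinite Projects}

We end with the identity left open in \cite[\S 8.3]{additives}. A hyperfinite project $\mathfrak a$ has a finite projection of the hyperfinite $\mathrm{II}_\infty$ factor as its carrier. It also has a wager $a$, an auxiliary finite algebra (its idiom) with a normal hermitian tracial form $\alpha$, and a self-adjoint contraction $A$. After tensoring the two idioms, the interaction of two projects is
\[
\langle\!\langle\mathfrak a,\mathfrak b\rangle\!\rangle=a\beta(1)+b\alpha(1)-\log\FK_{\mathrm{tr}\otimes\alpha\otimes\beta}(1-AB).
\]
This number is the wager of $\mathfrak a\ex\mathfrak b$. We use the analytic extension of the determinant, computed separately for the positive and negative parts of the form. As for the graphs of \cite{additives}, any expression that contains an infinite term is given the value $\infty$.

\begin{corollary}\label{projects}
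Let $\mathfrak a,\mathfrak b,\mathfrak c$ be hyperfinite projects with non-zero forms $\alpha,\beta,\gamma$, whose carriers commute and have product $0$. Then $\langle\!\langle\mathfrak a\ex\mathfrak b,\mathfrak c\rangle\!\rangle=\langle\!\langle\mathfrak a\ex\mathfrak c,\mathfrak b\rangle\!\rangle$.
\end{corollary}

\begin{proof}
Take the corner of the factor given by the join of the carriers, and tensor it with the three idioms. When $\varphi$ is the integral, the proofs of Propositions~\ref{feedback} and~\ref{famA} apply in any algebra with a faithful normal finite trace, with orthogonal projections in place of $U$ and $W$. So \eqref{T} holds for each non-zero trace $\mathrm{tr}\otimes\alpha_\pm\otimes\beta_\pm\otimes\gamma_\pm$, on its central support.

If one of these identities has infinite sides, then both sides of the statement are $\infty$. Otherwise, take their signed sum and add $a\beta(1)\gamma(1)+b\alpha(1)\gamma(1)+c\alpha(1)\beta(1)$ to both sides.
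\end{proof}

\section{Conclusion}

\subsection{Results}

The trefoil property was introduced as a sufficient condition for building a model of linear logic. It turns out to determine the measurement almost completely. On graphs with commuting weights it leads back to circuits, over a ring to $K_1$, and over a C$^*$-algebra to traces. For operator algebras this gives the characterisation that Seiller asked for: a non-trivial real-valued measurement exists exactly when there is a tracial state. In a $\mathrm{II}_1$ factor, Girard's determinant follows from execution, positivity and radial continuity.

The classification also produces measurements that, to our knowledge, have not been used in GoI. They are the counts of quasi-circuits, the determinants attached to singular traces, and the dimensions $b_\pm$. The last two functions are defined and finite on all pairs, so they need no infinite wagers.

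\subsection{Perspectives}

Two classification problems remain. The first concerns the measurements with values in $\{0,\infty\}$, such as the one that expresses nilpotency. Theorem~\ref{graphs} separates them from the numerical part, but does not list them. The second concerns non-commuting weights. Theorem~\ref{exotic} suggests that the finite part of a continuous measurement is always given by a measure on quasi-circuits, but we have not proved this. It would also be interesting to know which logical principles are validated by the models built from the new measurements.

\end{document}
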